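\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{A two-point approach to the stability of nonlinear diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the Wasserstein contraction theorem of Arnaudon and Del Moral for McKean-Vlasov diffusions with state and law dependent noise, including its first order differential formula. The spectral hypothesis is first integrated along a segment. It\^o's formula and an exchange of two variables then give the contraction, and the differential formula is deduced from the contraction. No tangent process is constructed. The almost sure estimates of the same authors follow from a scalar inequality, without backward stochastic calculus. On Riemannian manifolds, their diffusion on path space is replaced by a single rotation of the driving Brownian motion.
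\end{abstract}

\section{Introduction}

\subsection{Description of the models}

Throughout, $\Vert\cdot\Vert$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, $\Vert A\Vert_2$ is the spectral norm, $A'$ is the transpose, and $\Vert Z\Vert_{\LL_2}:=\EE(\Vert Z\Vert^2)^{1/2}$. Gradients are arranged so that $\nabla h(z)'v$ is the derivative of $h$ at $z$ in the direction $v$. The quadratic Wasserstein distance on the space $\Pa_2(\RR^d)$ of probability measures with a finite second moment is written $\WW_2$.

A differential equation $\partial_tx_t=b(x_t)$ with $\nabla b+\nabla b'\leq-2\lambda I$ can be shown to contract in two ways. One may differentiate the flow in its starting point, estimate the derivative, and integrate along a segment. Or one may integrate the hypothesis along a segment, which gives
$$
\langle x-y,b(x)-b(y)\rangle\leq-\lambda\Vert x-y\Vert^2,
$$
and compare two trajectories. Arnaudon and Del Moral~\cite{AD1} extended the first method to nonlinear diffusions. We obtain their stability theorems by the second one, including the statements about derivatives.

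Let $b_t:\RR^{2d}\to\RR^d$ and $\sigma_t:\RR^{2d}\to\RR^{d\times r}$ be differentiable maps depending measurably on $t$, and let $W$ be a Brownian motion in $\RR^r$. A measure in the first argument means an average, as in $b_t(\eta,y):=\int\eta(dx)\,b_t(x,y)$. The McKean-Vlasov flow solves
\begin{equation}\label{sde}
dX^{\mu}_{s,t}(x)=b_t\big(\phi_{s,t}(\mu),X^{\mu}_{s,t}(x)\big)\,dt+\sigma_t\big(\phi_{s,t}(\mu),X^{\mu}_{s,t}(x)\big)\,dW_t,\qquad X^\mu_{s,s}(x)=x,
\end{equation}
where $\phi_{s,t}(\mu)$ is the law of $X^\mu_{s,t}(Z)$ when $Z$ has law $\mu\in\Pa_2(\RR^d)$. Initial variables are always independent of $W$.

The standing assumption of~\cite{AD1} is that this flow is well defined; the integrability needed to take and interchange expectations is left implicit there. We make it precise as follows. The solutions do not explode, the second moments of $\mu_u:=\phi_{s,u}(\mu)$ are locally bounded, and the interaction parts
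$$
\widehat b_t(x,y):=b_t(x,y)-b_t(0,y)\quad\mbox{and}\quad\widehat\sigma_t(x,y):=\sigma_t(x,y)-\sigma_t(0,y)
$$
are square integrable along the flow, in the sense that
\begin{equation}\label{integ}
\int_s^t du\int\mu_u(dy)\left[\Big(\int\mu_u(dx)\,\Vert\widehat b_u(x,y)\Vert\Big)^2+\int\mu_u(dx)\,\Vert\widehat\sigma_u(x,y)\Vert^2\right]<\infty .
\end{equation}
Property (\ref{integ}) is automatic when, on bounded time intervals,
\begin{equation}\label{growth}
\Vert\widehat b_t(x,y)\Vert\leq c\,(1+\Vert x\Vert^2)(1+\Vert y\Vert)\quad\mbox{and}\quad
\Vert\widehat\sigma_t(x,y)\Vert\leq c\,(1+\Vert x\Vert)(1+\Vert y\Vert).
\end{equation}
This includes Lipschitz coefficients, the case in which~\cite{AD1} asserts that the flow exists. It puts no restriction on the growth of $b_t(0,y)$ or $\sigma_t(0,y)$.

\subsection{The main theorem, earlier work and organisation}

Consider the drift of two particles acting on each other,
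$$
\beta_t(x,y):=\big(b_t(y,x),\,b_t(x,y)\big)\in\RR^{2d},
$$
and let $\sigma_{t,k}$ be the $k$-th column of $\sigma_t$. The block matrices $B_t$ and $D_t$ of~\cite{AD1} are $\nabla\beta_t$ and $\sum_k\nabla\sigma_{t,k}\nabla\sigma_{t,k}'$, with gradients taken on $\RR^{2d}$. The main hypothesis of that article therefore reads as follows.

\medskip
{\em $(H_C)$: For some $\lambda_C\in\RR$, all $t\geq0$ and all $z,h\in\RR^{2d}$,
$$
\langle h,\nabla\beta_t(z)'h\rangle+\sum_{1\leq k\leq r}\Vert\nabla\sigma_{t,k}(z)'h\Vert^2\leq-\lambda_C\Vert h\Vert^2 .
$$}

The constant may be negative, so all Lipschitz models satisfy $(H_C)$. As an illustration, take the Langevin model
\begin{equation}\label{langevin}
\sigma(x,y)=\sigma_0I\quad\mbox{and}\quad b(x,y)=-\nabla U(y)-\nabla V(y-x)
\end{equation}
with $V$ even and convex and $\nabla^2U\geq\lambda I$. Here $-\beta$ is the gradient of $U(x)+U(y)+V(y-x)$, and $(H_C)$ holds with $\lambda_C=\lambda$.

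Given random variables $Z_0,Z_1$ with laws $\mu_0,\mu_1\in\Pa_2(\RR^d)$, we put, for $\epsilon\in[0,1]$,
$$
Z_\epsilon:=(1-\epsilon)Z_0+\epsilon Z_1,\qquad\mu_\epsilon:=\mathrm{Law}(Z_\epsilon),\qquad X^\epsilon_{s,t}:=X^{\mu_\epsilon}_{s,t}(Z_\epsilon).
$$
All these processes are driven by the same $W$. The following result is Theorem~2.2 of~\cite{AD1}.

\begin{theo}\label{main}
{\rm (i)} Under $(H_C)$, for any $s\leq t$ we have
\begin{equation}\label{L2}
\Vert X^1_{s,t}-X^0_{s,t}\Vert_{\LL_2}\leq e^{-\lambda_C(t-s)}\,\Vert Z_1-Z_0\Vert_{\LL_2},
\end{equation}
and consequently
\begin{equation}\label{W2}
\WW_2\big(\phi_{s,t}(\mu_0),\phi_{s,t}(\mu_1)\big)\leq e^{-\lambda_C(t-s)}\,\WW_2(\mu_0,\mu_1).
\end{equation}
{\rm (ii)} Assume $(H_C)$, or only that $\epsilon\mapsto X^\epsilon_{s,t}$ is absolutely continuous in $\LL_2$. Then $\partial_\epsilon X^\epsilon_{s,t}$ exists in $\LL_2$ for almost every $\epsilon$, and every differentiable $f$ with bounded gradient satisfies
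\begin{equation}\label{formula}
\left[\phi_{s,t}(\mu_1)-\phi_{s,t}(\mu_0)\right](f)=\int_0^1\EE\left(\left\langle\partial_\epsilon X^\epsilon_{s,t},\nabla f(X^\epsilon_{s,t})\right\rangle\right)d\epsilon .
\end{equation}
\end{theo}

In~\cite{AD1} the regularity in $\epsilon$ is taken for granted. Here it is proved under $(H_C)$, and section~\ref{sec-formula} shows that (\ref{formula}) can be meaningless if nothing is assumed.

The original proof differentiates (\ref{sde}) in $\epsilon$, estimates the resulting linear McKean-Vlasov equation with the help of an independent copy, and integrates back. The most direct later treatment that we know is~\cite{AD2}, which is restricted to additive noise and smooth drifts with bounded derivatives. There the equation is lifted to $\LL_2$, and (\ref{W2}) and (\ref{formula}) are derived from the Fr\'echet derivative of the lifted flow. The introduction of~\cite{AD2} also observes that (\ref{L2}) holds when the lifted drift is dissipative. That remark is the closest precedent for our proof of (i), which for additive noise amounts to checking this dissipativity.

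Synchronous coupling and the exchange of two particles are classical, and we claim neither. They were used for the models (\ref{langevin}) by Malrieu~\cite{Mal} and by Cattiaux, Guillin and Malrieu~\cite{CGM}, and for propagation of chaos in~\cite[Theorem~4.2]{AD1}. Without noise, the passage from a dissipative map on a product space to a dissipative field on measures appears in Cavagnari, Savar\'e and Sodini~\cite[section~7.3]{CSS}. Wang~\cite[Theorem~3.1]{Wang} treats general noise by synchronous coupling, under a hypothesis that bounds the effects of the state and of the law separately. His result does not contain (\ref{W2}). For instance, let $\sigma$ be constant and $b(x,y)=-y+Jx$, where $J$ is the planar rotation by a right angle. Then $\lambda_C=1$, while his hypothesis, tested on Dirac masses, allows no positive rate.

The simplification offered here is that no variational equation has to be derived, justified or estimated. A single use of the mean value theorem handles the drift and the law dependent noise together (section~\ref{sec-two}). The contraction comes next (section~\ref{sec-contr}), and it supplies the differentiability needed for (\ref{formula}) (section~\ref{sec-formula}). Section~\ref{sec-as} recovers the almost sure estimates of~\cite{AD1}, proved there with matrix propagators and a backward It\^o formula. Section~\ref{sec-man} proves the Riemannian version of (\ref{W2}) without the horizontal diffusions of~\cite{ACT}. Particle systems are not discussed.

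\section{Nonlinear diffusions on Euclidean spaces}

\subsection{A two-point estimate}\label{sec-two}

For pairs of points $\bx=(x_0,x_1)$ and $\by=(y_0,y_1)$ of $\RR^d$, set
$$
K_t(\bx,\by):=2\big\langle y_1-y_0,\,b_t(x_1,y_1)-b_t(x_0,y_0)\big\rangle+\Vert\sigma_t(x_1,y_1)-\sigma_t(x_0,y_0)\Vert^2+2\lambda_C\Vert y_1-y_0\Vert^2 .
$$

\begin{lem}\label{lem-two}
Condition $(H_C)$ implies
\begin{gather}
K_t(\bx,\by)+K_t(\by,\bx)\leq0,\label{swap}\\
K_t(\bx,\by)\leq\sum_{i=0,1}\left[2\Vert y_1-y_0\Vert\,\Vert\widehat b_t(x_i,y_i)\Vert+4\Vert\widehat\sigma_t(x_i,y_i)\Vert^2\right].\label{dom}
\end{gather}
\end{lem}

\begin{proof}
Fix $z_0,z_1\in\RR^{2d}$, put $h:=z_1-z_0$ and $S:=\sigma_t(z_1)-\sigma_t(z_0)$, and consider
$$
g(\epsilon):=\langle h,\beta_t(z_0+\epsilon h)\rangle+2\,\mathrm{Tr}\big(S'\sigma_t(z_0+\epsilon h)\big).
$$
By $2\,\mathrm{Tr}(S'A)\leq\Vert S\Vert^2+\Vert A\Vert^2$ and $(H_C)$, the derivative of $g$ is at most $\Vert S\Vert^2-\lambda_C\Vert h\Vert^2$. The same bound holds for $g(1)-g(0)$, that is,
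\begin{equation}\label{two}
\langle z_1-z_0,\beta_t(z_1)-\beta_t(z_0)\rangle+\Vert\sigma_t(z_1)-\sigma_t(z_0)\Vert^2+\lambda_C\Vert z_1-z_0\Vert^2\leq0 .
\end{equation}
Adding the instances $z_i=(x_i,y_i)$ and $z_i=(y_i,x_i)$ gives (\ref{swap}). For (\ref{dom}), write $b_t=b_t(0,\cdot)+\widehat b_t$ and $\sigma_t=\sigma_t(0,\cdot)+\widehat\sigma_t$ in $K_t$, and use $\Vert a+p-q\Vert^2\leq2\Vert a\Vert^2+4\Vert p\Vert^2+4\Vert q\Vert^2$. The terms without a hat add up to twice the left side of (\ref{two}) at $z_i=(0,y_i)$.
\end{proof}

\subsection{The contraction inequality}\label{sec-contr}

\begin{proof}[Proof of theorem~\ref{main}(i)]
Let $\pi_u$ be the law of $\bX_u:=(X^0_{s,u},X^1_{s,u})$. Its marginals are $\phi_{s,u}(\mu_0)$ and $\phi_{s,u}(\mu_1)$, so the coefficients of both equations are averages over $\pi_u$. It\^o's formula, with Jensen's inequality for the quadratic variation, gives
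$$
e^{2\lambda_C(t-s)}\Vert X^1_{s,t}-X^0_{s,t}\Vert^2\leq\Vert Z_1-Z_0\Vert^2+\int_s^te^{2\lambda_C(u-s)}\left[\int\pi_u(d\bx)\,K_u(\bx,\bX_u)\right]du+N_t,
$$
where $N$ is a local martingale with $N_s=0$.

By (\ref{dom}), (\ref{integ}) and the Cauchy-Schwarz inequality, the positive part of $K_u$ is integrable for $du\,\pi_u(d\bx)\,\pi_u(d\by)$ on $[s,t]$. So Fubini's theorem applies. Moreover, the display bounds $N$ from below on $[s,t]$ by an integrable variable, whence $\EE(N_t)\leq0$ by Fatou's lemma. By (\ref{swap}), the bracket has expectation
$$
\frac12\iint\pi_u(d\bx)\,\pi_u(d\by)\,\big[K_u(\bx,\by)+K_u(\by,\bx)\big]\leq0 .
$$
This proves (\ref{L2}). Minimising over the couplings $(Z_0,Z_1)$ gives (\ref{W2}).
\end{proof}

\subsection{The first order formula}\label{sec-formula}

We use the Hilbert space form of Lebesgue's theorem: an absolutely continuous map from an interval into a Hilbert space is norm differentiable almost everywhere~\cite[Appendix]{Bre}.

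\begin{proof}[Proof of theorem~\ref{main}(ii)]
Write $X^\epsilon:=X^\epsilon_{s,t}$. Under $(H_C)$, inequality (\ref{L2}) for the pair $(Z_\epsilon,Z_{\epsilon+h})$ reads
\begin{equation}\label{lip}
\Vert X^{\epsilon+h}-X^\epsilon\Vert_{\LL_2}\leq|h|\,e^{-\lambda_C(t-s)}\,\Vert Z_1-Z_0\Vert_{\LL_2}.
\end{equation}
Thus $\epsilon\mapsto X^\epsilon$ is absolutely continuous in both cases, and so is $F(\epsilon):=\EE f(X^\epsilon)$. At a point $\epsilon$ where $\partial_\epsilon X^\epsilon$ exists, write
$$
f(X^{\epsilon+h})-f(X^\epsilon)=\langle X^{\epsilon+h}-X^\epsilon,\nabla f(X^\epsilon)\rangle+\Vert X^{\epsilon+h}-X^\epsilon\Vert\,r_h ,
$$
with $r_h:=0$ when the two points agree. The variables $r_h$ are bounded by $2\sup\Vert\nabla f\Vert$ and tend to $0$ in probability, hence in $\LL_2$. The last term therefore has expectation $o(h)$, and $\partial_\epsilon F(\epsilon)=\EE\langle\partial_\epsilon X^\epsilon,\nabla f(X^\epsilon)\rangle$. Integrating over $[0,1]$ gives (\ref{formula}).
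\end{proof}

Under $(H_C)$, the estimate (\ref{lip}) also bounds the absolute value of the integrand in (\ref{formula}) by
$$
e^{-\lambda_C(t-s)}\,\sup\Vert\nabla f\Vert\;\Vert Z_1-Z_0\Vert_{\LL_2}.
$$

Some assumption is needed in (ii). Take $d=2$, $\sigma=0$, $b(x,y)=(0,\sin e^{y_1})$ and $f(y)=y_2$, where $y=(y_1,y_2)$. Let $Z_\epsilon=(T+\epsilon,0)$, with $T$ a standard exponential variable. Then
$$
\langle\partial_\epsilon X^\epsilon,\nabla f(X^\epsilon)\rangle=(t-s)\,e^{T+\epsilon}\cos e^{T+\epsilon},
$$
which is not integrable for any $\epsilon$ when $t>s$.

\subsection{Almost sure estimates}\label{sec-as}

The second spectral condition of~\cite{AD1} concerns the variable $y$ alone.

\medskip
{\em $(H_A)$: For some $\lambda_A\in\RR$ and at every $(t,x,y)$,
$$
\nabla_yb_t+\nabla_yb_t'+\sum_{1\leq k\leq r}\nabla_y\sigma_{t,k}\nabla_y\sigma_{t,k}'\leq-2\lambda_AI .
$$}

Taking $h=(0,v)$ in $(H_C)$ shows that $\lambda_A=\lambda_C$ is always admissible. The next statement contains Theorem~2.3 and Corollary~3.2 of~\cite{AD1}, and it removes the factor $\sqrt d$ from the latter.

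\begin{theo}\label{as}
Assume $(H_A)$, $(H_C)$, $\nabla_x\sigma_{t,k}=0$ and $\Vert\nabla_xb_t\Vert_2\leq c$, and put $\lambda:=\lambda_A\wedge\lambda_C$. Then
\begin{equation}\label{flow}
\Vert X^\eta_{s,t}(x)-X^\mu_{s,t}(y)\Vert_{\LL_2}\leq e^{-\lambda_A(t-s)}\Vert x-y\Vert+c\,(t-s)\,e^{-\lambda(t-s)}\,\WW_2(\eta,\mu).
\end{equation}
If also $\nabla_y\sigma_{t,k}=0$, the right side bounds $\Vert X^\eta_{s,t}(x)-X^\mu_{s,t}(y)\Vert$ almost surely. In that case, at each $\epsilon$ where the derivative exists, we have almost surely
\begin{equation}\label{as-der}
\Vert\partial_\epsilon X^\epsilon_{s,t}\Vert\leq e^{-\lambda_A(t-s)}\Vert Z_1-Z_0\Vert+c\,(t-s)\,e^{-\lambda(t-s)}\,\Vert Z_1-Z_0\Vert_{\LL_2}.
\end{equation}
\end{theo}

\begin{proof}
The proof of (\ref{two}), with $2b_t(x,\cdot)$ in place of $\beta_t$, turns $(H_A)$ into
$$
2\langle y_1-y_0,b_t(x,y_1)-b_t(x,y_0)\rangle+\Vert\sigma_t(y_1)-\sigma_t(y_0)\Vert^2\leq-2\lambda_A\Vert y_1-y_0\Vert^2 ,
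$$
which may be averaged in $x$. By (\ref{W2}), the drifts $b_t(\phi_{s,t}(\eta),\cdot)$ and $b_t(\phi_{s,t}(\mu),\cdot)$ differ by at most $c\,e^{-\lambda_C(t-s)}\WW_2(\eta,\mu)$. For $\delta>0$, put
$$
S_t:=e^{\lambda_A(t-s)}\Vert X^\eta_{s,t}(x)-X^\mu_{s,t}(y)\Vert,\qquad
a_t:=\delta+\Vert x-y\Vert+c\,\WW_2(\eta,\mu)\int_s^te^{(\lambda_A-\lambda_C)(u-s)}du .
$$
It\^o's formula gives $dS_t^2\leq2S_t\,da_t+dN_t$ for a local martingale $N$. Hence
$$
d\left(\frac{S_t^2}{a_t}-a_t\right)\leq-\left(1-\frac{S_t}{a_t}\right)^2da_t+\frac{dN_t}{a_t}
\qquad\Longrightarrow\qquad
\frac{S_t^2}{a_t}-a_t\leq\int_s^t\frac{dN_u}{a_u}.
$$
The last local martingale is at least $-a_t$, so its mean is nonpositive and $\EE(S_t^2)\leq a_t^2$. Letting $\delta\to0$ gives (\ref{flow}).

If $\nabla_y\sigma_{t,k}=0$, then $N=0$ and $S_t\leq a_t$ path by path, even for random starting points. Apply this to $(\mu_{\epsilon+h},Z_{\epsilon+h})$ and $(\mu_\epsilon,Z_\epsilon)$, noting that $\WW_2(\mu_{\epsilon+h},\mu_\epsilon)\leq|h|\,\Vert Z_1-Z_0\Vert_{\LL_2}$. Dividing by $|h|$ and passing to an almost surely convergent subsequence gives (\ref{as-der}).
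\end{proof}

For the Langevin model (\ref{langevin}) with $\nabla^2V$ bounded, we can take $\lambda_A=\lambda_C=\lambda$ and $c=\sup\Vert\nabla^2V\Vert_2$. This is the almost sure estimate announced in the introduction of~\cite{AD1}.

\section{Extension to Riemannian manifolds}\label{sec-man}

\subsection{A two-point estimate along geodesics}

Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and base point $o$. Geodesics are parametrised by $[0,1]$. Following~\cite{AD1}, we read (\ref{sde}) as an It\^o equation for the Levi-Civita connection. The diffusion coefficient is a smooth field of linear maps $\sigma(y):\RR^r\to T_yM$ with $\sigma\sigma^*=I$, so the generator is $\frac12\Delta+b_t(\phi_{s,t}(\mu),\cdot)$. The kernel $b_t(x,y)\in T_yM$ is jointly continuous, and differentiable in $(x,y)$.

Here a well defined flow means that the solutions are unique and do not explode, and that $t\mapsto\phi_{s,t}(\mu)$ is continuous in $(\Pa_2(M),\WW_2)$. For the integrability left implicit in~\cite{AD1}, we assume the analogue of (\ref{growth}): on bounded time intervals,
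\begin{equation}\label{growth-g}
\Vert b_t(x,y)-b_t(o,y)\Vert\leq c\,(1+\rho(o,x)^2)\,(1+\rho(o,y)).
\end{equation}
This is automatic for compact $M$. Under these assumptions the drift $(t,y)\mapsto b_t(\phi_{s,t}(\mu),y)$ is continuous. In terms of the vector field $\beta_t$ on $M\times M$, the hypothesis of~\cite{AD1} is the following.

\medskip
{\em $(H^g_C)$: For some $\lambda\in\RR$, all $t\geq0$ and all tangent vectors $h$ of $M\times M$,
$$
\langle h,\nabla_h\beta_t\rangle-\tfrac12\,\Ric_{M\times M}(h,h)\leq-\lambda\Vert h\Vert^2 .
$$}

For minimal geodesics $\overline\gamma$ and $\gamma$, put
$$
K_t(\overline\gamma,\gamma):=2\Big[\big\langle\dot\gamma(\epsilon),b_t(\overline\gamma(\epsilon),\gamma(\epsilon))\big\rangle\Big]_{\epsilon=0}^{\epsilon=1}-\int_0^1\Ric(\dot\gamma,\dot\gamma)\,d\epsilon+2\lambda\Vert\dot\gamma\Vert^2
$$
and $Q(\gamma):=2+\rho(o,\gamma(0))^2+\rho(o,\gamma(1))^2$. The counterpart of lemma~\ref{lem-two} is
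\begin{equation}\label{swap-g}
K_t(\overline\gamma,\gamma)+K_t(\gamma,\overline\gamma)\leq0\qquad\mbox{and}\qquad K_t(\overline\gamma,\gamma)\leq4c\,Q(\overline\gamma)\,Q(\gamma).
\end{equation}
The first inequality is twice $(H^g_C)$, integrated along the geodesic $(\overline\gamma,\gamma)$ of $M\times M$. For the constant geodesic $o$ it gives $K_t(o,\gamma)\leq0$. The second follows by applying (\ref{growth-g}) to $K_t(\overline\gamma,\gamma)-K_t(o,\gamma)$.

Since $\rho^2$ need not be smooth, we touch it from above by smooth functions, a device that goes back to Calabi~\cite{Cal}. Let $B_R$ be the closed ball of radius $R$ around $o$, let $P_\gamma$ be parallel transport along $\gamma$, and let $\mathcal R$ be the curvature tensor.

\begin{lem}\label{barrier}
Fix $R>0$. To each minimal geodesic $\gamma$ with endpoints in $B_R$ one can attach a smooth function $\Phi_\gamma\geq\rho^2\wedge4R^2$ on $M\times M$, constant outside $B_{R+1}\times B_{R+1}$, with the following properties. The function and its first two derivatives are bounded uniformly in $\gamma$ and depend continuously on $\gamma$. At the point $(\gamma(0),\gamma(1))$ we have $\Phi_\gamma=\rho^2$ and
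\begin{equation}\label{variation}
\begin{aligned}
d\Phi_\gamma(v_0,v_1)&=2\langle\dot\gamma(1),v_1\rangle-2\langle\dot\gamma(0),v_0\rangle,\\
\nabla^2\Phi_\gamma\big((v,P_\gamma v),(v,P_\gamma v)\big)&=-2\int_0^1\big\langle\mathcal R(v(\epsilon),\dot\gamma)\dot\gamma,v(\epsilon)\big\rangle\,d\epsilon,
\end{aligned}
\end{equation}
where $v(\epsilon)$ is the parallel field along $\gamma$ extending $v$.
\end{lem}

These are the first and second variation formulae for the energy. The construction is given in the appendix.

\subsection{The contraction inequality}

The next result is the nonlinear estimate in Theorem~3.3 of~\cite{AD1}. No separate lower bound on the curvature is required.

\begin{theo}\label{main-g}
Under $(H_C^g)$, for any $\mu_0,\mu_1\in\Pa_2(M)$ and $s\leq T$ we have
$$
\WW_2\big(\phi_{s,T}(\mu_0),\phi_{s,T}(\mu_1)\big)\leq e^{-\lambda(T-s)}\,\WW_2(\mu_0,\mu_1).
$$
\end{theo}

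The coupling methods of Kendall~\cite{Ken} and Cranston~\cite{Cra} relate two noises along a moving geodesic. This requires an argument at the cut locus or a limit of random walks~\cite{Kuw}; see~\cite{CCJY} for a recent application of reflection coupling to weakly interacting models. To bound a right derivative in time, it is enough to make the noises parallel at one instant, and a constant rotation does this. We borrow this infinitesimal viewpoint from the theory of coarse Ricci curvature for linear processes~\cite{Oll,Vey}.

\begin{proof}
Let $X^i$, $i=0,1$, be solutions with laws $\mu^i_t:=\phi_{s,t}(\mu_i)$. Let $\chi^i_t$ be the indicator of the event that $X^i$ stays in $B_R$ during $[s,t]$, and set
$$
w(t):=\min\EE\big[\chi^0_t\chi^1_t\,\rho(X^0_t,X^1_t)^2\big].
$$
The minimum is over the couplings of $(X^0_t,\chi^0_t)$ and $(X^1_t,\chi^1_t)$. It is attained because the cost is continuous and nonnegative~\cite[Theorem~4.1]{Vil}. For compact $M$ and large $R$, we simply have $w(t)=\WW_2(\mu^0_t,\mu^1_t)^2$, and the error $\theta_R$ below vanishes.

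Given a coupling, write $A:=\{\chi^0_t\chi^1_t=1\}$. Choose a minimal geodesic $\Gamma$ from $X^0_t$ to $X^1_t$ and an orthogonal matrix $O$ such that
\begin{equation}\label{rot}
\sigma(X^1_t)\,O=P_\Gamma\,\sigma(X^0_t).
\end{equation}
Such an $O$ exists because the adjoints of $\sigma(X^1_t)$ and $P_\Gamma\sigma(X^0_t)$ are isometric embeddings of the same space in $\RR^r$. The admissible pairs $(\Gamma,O)$ form a nonempty compact set with closed graph in the endpoints, so they can be selected measurably.

Let $q$ and $\theta_R$ be the suprema of $\EE[Q(\Gamma)]$ and $\EE[Q(\Gamma)1_{A^c}]$ over $t\in[s,T]$ and over all couplings. Non-explosion gives $\PP(A^c)\leq\sum_i\PP(\chi^i_T=0)\to0$ as $R\to\infty$. The measures $\mu^i_t$ form a $\WW_2$-compact set, so their second moments are uniformly integrable. Hence $q$ is finite and independent of $R$, and $\theta_R\to0$.

Now start from an optimal coupling at time $t<T$. Take a Brownian motion $W$ independent of it, and drive $X^0$ by $W$ and $X^1$ by $OW$, with $O$ kept fixed. Since $OW$ is again a Brownian motion independent of the coupling, both processes have the correct laws. Lemma~\ref{barrier} gives
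$$
w(t+h)\leq\EE\big[1_A\,\Phi_\Gamma(X^0_{t+h},X^1_{t+h})\big]\quad\mbox{for }h\geq0,\quad\mbox{with equality at }h=0 .
$$
On $A$, the drift of $\Phi_\Gamma(X^0_u,X^1_u)$ is
$$
d\Phi_\Gamma\big(b_u(\mu^0_u,X^0_u),b_u(\mu^1_u,X^1_u)\big)+\frac12\sum_{1\leq k\leq r}\nabla^2\Phi_\Gamma(\xi_k,\xi_k),
\qquad\xi_k:=\big(\sigma(X^0_u)e_k,\sigma(X^1_u)Oe_k\big),
$$
where $(e_k)$ is the standard basis. This drift is bounded and continuous in $u\in[t,T]$, and the martingale part has bounded integrands. Let $(\overline\Gamma,\overline A)$ be an independent copy of $(\Gamma,A)$. By (\ref{variation}), (\ref{rot}) and $\sigma\sigma^*=I$, the drift at $u=t$ equals $\EE[K_t(\overline\Gamma,\Gamma)\,|\,\Gamma]-2\lambda\rho(X^0_t,X^1_t)^2$. By dominated convergence, the upper right derivative of $w$ therefore satisfies
\begin{equation}\label{dini}
D^+w(t)+2\lambda w(t)\leq\EE\big[1_A1_{\overline A}\,K_t(\overline\Gamma,\Gamma)\big]+\EE\big[1_A(1-1_{\overline A})\,K_t(\overline\Gamma,\Gamma)\big]\leq0+4cq\,\theta_R .
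\end{equation}
The last step uses the two inequalities (\ref{swap-g}) in turn. Integrating (\ref{dini}), as justified in the appendix, yields
\begin{equation}\label{gronwall}
w(T)\leq e^{-2\lambda(T-s)}w(s)+4cq\,\theta_R\int_s^Te^{-2\lambda(T-u)}du .
\end{equation}
Finally $w(s)\leq\WW_2(\mu_0,\mu_1)^2$, and $\WW_2(\mu^0_T,\mu^1_T)^2\leq w(T)+2\theta_R$ because $\rho^2\leq2Q$. Letting $R\to\infty$ completes the proof.
\end{proof}

As an illustration, let $b(x,y)=-\nabla U(y)-\nabla_yH(x,y)$ with $H$ symmetric. Then $-\beta$ is the gradient of $\Psi(x,y):=U(x)+U(y)+H(x,y)$. Condition $(H^g_C)$ becomes the Bakry-\'Emery bound $\nabla^2\Psi+\frac12\Ric_{M\times M}\geq\lambda$ for two particles.

\section*{Appendix}

\subsection*{Proof of lemma~\ref{barrier}}

Choose $\iota\in\,]0,1]$ smaller than the injectivity radius at every point of $B_R$. For $v_i\in T_{\gamma(i)}M$ with $\Vert v_i\Vert<\iota$, extended to parallel fields $v_i(\epsilon)$ along $\gamma$, put
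$$
E_\gamma\big(\exp_{\gamma(0)}v_0,\exp_{\gamma(1)}v_1\big):=\int_0^1\Big\Vert\partial_\epsilon\exp_{\gamma(\epsilon)}\big((1-\epsilon)v_0(\epsilon)+\epsilon v_1(\epsilon)\big)\Big\Vert^2d\epsilon .
$$
This is the energy of a path joining the two arguments. Hence $E_\gamma\geq\rho^2$, with equality at $(\gamma(0),\gamma(1))$.

The first variation formula gives the first line of (\ref{variation}) for $E_\gamma$. The Hessian in the second line is the second derivative at $\tau=0$ of the energy of $\epsilon\mapsto\exp_{\gamma(\epsilon)}(\tau v(\epsilon))$. The variation field is parallel and the curves in $\tau$ are geodesics, so only the curvature term remains in the second variation formula~\cite[chapter~9]{dC}.

Let $\vartheta:[0,\infty[\,\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\iota^2/2,\infty[$. In the above chart set
$$
\Phi_\gamma:=4R^2+\vartheta\big(\Vert v_0\Vert^2+\Vert v_1\Vert^2\big)\,(E_\gamma-4R^2),
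$$
and set $\Phi_\gamma:=4R^2$ elsewhere. As a convex combination of $E_\gamma$ and $4R^2$, this function is at least $\rho^2\wedge4R^2$. The construction is jointly smooth in the arguments and in $\dot\gamma(0)$, which ranges over a compact subset of $TM$. This gives the continuity and the uniform bounds.\qed

\subsection*{Proof of (\ref{gronwall})}

Continue an optimal coupling from time $u<t$ up to time $t$. The triangle inequality gives
$$
w(t)^{1/2}\leq w(u)^{1/2}+\sum_{i=0,1}\EE\big[\rho(X^i_u,X^i_t)^2\wedge4R^2\big]^{1/2}.
$$
The paths are continuous, so $w(t)\leq\liminf_{u\uparrow t}w(u)$. The function
$$
g(t):=e^{2\lambda(t-s)}w(t)-4cq\,\theta_R\int_s^te^{2\lambda(u-s)}du
$$
has the same property, and $D^+g\leq0$ on $[s,T[$ by (\ref{dini}). For $\delta>0$, the set of $t\in[s,T]$ with $g(t)\leq g(s)+\delta(t-s)$ contains its supremum by the first property. By the second, this supremum is $T$. Letting $\delta\to0$ gives $g(T)\leq g(s)$, which is (\ref{gronwall}).\qed

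\end{document}
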